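\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{disc}[theorem]{Discussion}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Which recipes give universal quantum graphical languages?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graphical calculus for quantum computing should express every linear map. We characterize the sets of generators that do so, in every finite dimension $d$. Approximate universality has exactly three obstructions: a symmetry or a charge on $d+6$ parallel copies of the generators, a real structure, and a Lee--Yang theorem valid for all diagrams. When a generator has a complex parameter, only the first obstruction remains. Exact universality is then decidable in polynomial time for fixed $d$, and it implies a complete set of rules of bounded size. For qubits the first obstruction consists of seven explicit families. Finally, the calculus of a $Z^*$-algebra of any dimension is universal if and only if the algebra is not a direct sum.
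\end{abstract}

Two questions are asked of every graphical language for quantum computing. Is it \emph{universal}, meaning that every matrix has a diagram? Does it have \emph{complete} rules, which derive all true equations between diagrams? Both have been answered one language at a time, first for qubits \cite{CD,HNW} and later for qudits \cite{Poor,dVV}.

Carette and Jeandel \cite{CJ} asked what the possible languages are. They extracted a recipe from the $ZX$, $ZW$ and $ZH$-calculi, the notion of $Z^*$-algebra, and listed its instances in dimension two. Their work leaves open whether the recipe gives universal calculi in higher dimension, and which other generators would work. This article answers both questions.

We assume only that wires can be bent. The generators need not be unitary, invertible or closed under adjoints, and no state is given for free. Our main result lists all the reasons why such a language can fail to approximate every matrix. Two are algebraic. The third is analytic: the diagrams may share a region free of zeros, as the partition functions of the Ising model do \cite{LY}. We prove that such a region \emph{must} exist whenever universality fails for no algebraic reason.

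\medskip
The closest earlier result is due to Backens and Goldberg \cite{BG}, who characterize universality for qubits when all one-qubit states are available. The complexity of evaluating diagrams is the subject of the Holant dichotomies \cite{CLX,Bac}, recently completed for qubits by Liu, Meng and Wang \cite{LMW} and in every dimension by Zhou \cite{Zhou}. Hardness does not settle universality, since many hard languages are not universal.

Several of our tools come from elsewhere. Linear spans of diagrams are described by invariant theory \cite{Sch,CY}. Zhou uses spans of parallel copies to test polynomial identities and to compute the closure of the invertible diagrams \cite[Section 2]{Zhou}; the bare decidability of Zariski density for finitely many generators can be deduced from this. Tensor powers are also used to test unitary gate sets \cite{Iva,SMZ}. The link between zeros and density was established for the independence polynomial by de Boer et al.\ \cite{dB}, and we borrow from \cite{BGGS} the idea of filling a ball with contracting gadgets.

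\medskip
Section 1 defines languages and Section 2 presents the three obstructions. Section 3 states the classification for qudits, for qubits and for $Z^*$-algebras. The proofs are in the appendix.

\section{Diagrammatical languages}

Fix $V=\C^d$ with $d\ge2$. A map $n\to m$ is a linear map $V^{\otimes n}\to V^{\otimes m}$, drawn as a box with $n+m$ legs.

\begin{definition}[language]
A \textbf{language} $L$ is a family of sets $L[n,m]$ of maps $n\to m$, closed under composition and tensor product. It contains the identity, the swap, all scalars, a nondegenerate symmetric form $\nu:2\to0$, and the inverse $\delta:0\to2$ of this form.
\end{definition}

A set of generators $F$ always includes the scalars, $\delta$ and $\nu$. It generates the language $\langle F\rangle$. \textbf{\emph{Throughout, the number of legs of the generators is bounded.}} Spiders are no exception, since those with at most three legs generate the others.

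Bending wires identifies $L[n,m]$ with $L_{n+m}:=L[0,n+m]$, whose elements we call \emph{states}. We call the maps $0\to1$ \emph{vectors} and the maps $1\to0$ \emph{effects}. A nonzero state is \emph{prime} if it is not a tensor product along any bipartition of its legs. For $T:m+n\to n$ and $\psi\in V^{\otimes m}$, the \emph{slice} $T_\psi$ is $T(\psi\otimes\cdot)$.

\begin{definition}[universality]
A language $L$ is \textbf{universal} if $L_n=V^{\otimes n}$ for all $n$. It is \textbf{approximately universal} if each $L_n$ is dense in the usual topology. It is \textbf{Zariski dense} if no nonzero polynomial vanishes on any $L_n$.
\end{definition}

The closure of a language in the usual, the Zariski or the real Zariski topology is a language. In the last two cases it contains the inverses of its invertible maps, because a Zariski closed submonoid of a linear group is a group.

\begin{definition}[parameter]
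$F$ has a \textbf{real parameter} if it contains the image of a smooth curve $\gamma$ with $\gamma(0)$ and $\gamma'(0)$ linearly independent over $\C$. It has a \textbf{complex parameter} if $\gamma$ can be taken polynomial and defined on a cofinite subset of $\C$.
\end{definition}

The angles of the $ZX$-calculus give a real parameter. The full phase groups of \cite{CJ} give complex ones.

\section{Three obstructions}

\subsection{One replica}

Let $E$ be a space with a nondegenerate symmetric form, and consider a set of states over $E$.

\begin{definition}[symmetry, charge]
A \textbf{symmetry} of the set is an orthogonal map $g$ of $E$ such that $g^{\otimes n}f=f$ for each of its states $f$ with $n$ legs. A \textbf{charge} is a grading $E=\bigoplus_{k\in\mathbb Z}E_k$, with $E_0\ne E$ and $E_k\perp E_l$ for $k+l\neq0$, such that no state of the set has a component of negative total degree.
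\end{definition}

Symmetries and charges pass from generators to diagrams.

\begin{example}
Take $\delta=\ket{01}+\ket{10}$ and give $\ket0,\ket1$ the degrees $-1,1$. This is a charge for the states supported on strings with at least as many ones as zeros.
\end{example}

\subsection{Many replicas}

Some constraints appear only when several copies of a diagram are run in parallel. For $f\in V^{\otimes n}$, let $f^{[t]}$ be $f^{\otimes t}$, seen as a state with $n$ legs over $E=V^{\otimes t}$. We equip $E$ with the product form.

\begin{definition}[replicas]
A symmetry or a charge of $F$ \textbf{on $t$ replicas} is one of $\{f^{[t]}:f\in F\}$. The permutations of the $t$ factors of $E$ are always symmetries. Any other symmetry is \textbf{hidden}.
\end{definition}

\begin{example}
For the qubit $Z$ spider with all its phases, exchanging the strings $001$ and $010$ while fixing the six others is a hidden symmetry on three replicas. The symmetries of stabilizer states were determined in \cite{GNW}.
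\end{example}

\subsection{Real languages, and languages without zeros}

The other two obstructions are invisible to complex polynomials.

\begin{definition}[real]
A language is \textbf{real} if, in some basis of $V$, each of its maps is a scalar multiple of a real matrix.
\end{definition}

It is enough to check this on the generators.

\begin{definition}[Lee--Yang domain]
A \textbf{Lee--Yang domain} for $L$ is a nonempty open set $\Omega\subset V$ such that
\[f(u_1\otimes\dots\otimes u_n)\ne0\]
for all $n$, all nonzero $f\in L[n,0]$ and all $u_1,\dots,u_n\in\Omega$.
\end{definition}

\begin{example}[Ising]\label{ising}
Take the qubit $Z$ spider, $\mathrm{diag}(1,i)$, the vector $\ket0$ and $J=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Diagrams are ferromagnetic Ising models with fugacities of modulus at most one. By the circle theorem \cite{LY} and Hurwitz's theorem, $\{(x,y):|y|<|x|\}$ is a Lee--Yang domain. The language is not real: it contains $(1,z)$ for $z=0,1,i,-1$, and these points lie on no circle or line.
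\end{example}

\section{Classification of universal languages}

\subsection{In every dimension}

\begin{theorem}\label{main}
Let $F$ be a set of generators on $\C^d$.
\begin{enumerate}
\item[(a)] $\langle F\rangle$ is Zariski dense iff $F$ has no hidden symmetry and no charge on $d+6$ replicas.
\item[(b)] $\langle F\rangle$ is approximately universal iff it is Zariski dense, is not real, and has no Lee--Yang domain.
\end{enumerate}
\end{theorem}

The proofs are in Appendices \ref{pa} and \ref{pb}. For (b), we use large trees to show that the closure of the language has an interior. A zero in a suitable open set then forces two leading eigenvalues to have the same modulus. This produces an encoded qubit, and one qubit is enough to form sums of diagrams.

\begin{disc}
The number $d+6$ is optimal up to an additive constant. Let $F$ consist of all maps with two legs, and all states with at most three legs over a fixed hyperplane. Every three-leg state of $\langle F\rangle$ has a leg of rank less than $d$, so $\langle F\rangle$ is not Zariski dense. But it contains $U_1\otimes\dots\otimes U_n$ for all hyperplanes $U_i$. A monomial of degree $t<d$ involves fewer than $d$ basis vectors on each leg, so no nonzero polynomial of degree $t$ vanishes on all these spaces. By Proposition \ref{degree}, fewer than $d$ replicas detect nothing.
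\end{disc}

One parameter turns approximation into equality, and completeness follows. The \emph{size} of a diagram is its number of boxes and wires.

\begin{theorem}\label{exact}
Suppose that $F$ has a complex parameter and $\langle F\rangle$ is Zariski dense, or that $F$ has a real parameter and $\langle F\rangle$ is approximately universal. Then $\langle F\rangle$ is universal. Moreover, for some $N$, the true equations between diagrams of size at most $N$ are complete.
\end{theorem}

These rules have finitely many shapes, each with a condition on the labels of its boxes. The proof, in Appendix \ref{pexact}, transfers completeness from the qubit $ZW$-calculus.

\begin{corollary}\label{decide}
Fix $d$. Let $F$ be given by finitely many matrices whose entries are polynomials over $\mathbb Q(i)$ in complex parameters, all written out in full. Zariski density and universality of $\langle F\rangle$ are decidable in polynomial time. For matrices without parameters, so is approximate universality, under the promise that $\langle F\rangle$ contains a nonzero map $n\to0$ vanishing on all $u^{\otimes n}$.
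\end{corollary}

The promise holds, for instance, in every qubit language containing $\bra{01}-\bra{10}$.

\subsection{In Qubits}

For $d=2$ the first obstruction can be made explicit, in the manner of Post's criterion for Boolean functions. In a basis, a state is a function $f:\{0,1\}^n\to\C$. The \emph{weight} $|x|$ of a string is its number of ones.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Class & States\\\hline
Even & $n$ is even, or $f=0$\\
$\mathrm{Mod}_p$, $p$ prime & the weight is constant modulo $p$ on the support\\
Heavy & the weight is at least $n/2$ on the support\\
Bell & products of states with at most two legs\\
GHZ & products of states each supported within a pair $\{x,\bar x\}$\\
W & products of states supported on weights $0$ and $1$\\
Stab & multiples of stabilizer states\\\hline
\end{tabular}
\end{center}

\begin{theorem}\label{qubits}
A qubit language $\langle F\rangle$ fails to be Zariski dense iff, in some basis, one of these classes contains all the generators (including $\delta$), bent into states.
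\end{theorem}

The proof is in Appendix \ref{pqubits}. We compare this list with known languages.

\begin{itemize}
\item Bell, GHZ and W are the classes that contain all vectors. They are the exceptions found in \cite{BG}. GHZ and W contain the one-spider languages of the two Frobenius algebra types of \cite{CJ}.
\item The last four classes are familiar as tractable Holant problems \cite{Bac,LMW}. The first three express conservation laws.
\item Example \ref{ising} is Zariski dense. Its vectors $J^k\ket0$ span infinitely many lines, which leaves Bell, GHZ and W. The spider excludes Bell and W and determines the basis for GHZ, which $J$ then excludes.
\item Each obstruction therefore occurs alone: the first for the stabilizer fragment, the second for real matrices, and the third for Example \ref{ising}.
\end{itemize}

\subsection{Spiders and $Z^*$-algebras}

Let $A_1,\dots,A_m$ be commutative Frobenius algebras on $V$, with forms $\nu_i=\epsilon_i\circ\mu_i$. Their \emph{calculus} is the language generated by their structure maps and their phases, that is, the multiplications by invertible elements. A subspace $U$ is \emph{stable} if it is an ideal of every $A_i$ and its orthogonal $U^\perp$ is the same for every $\nu_i$.

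\begin{theorem}\label{spiders}
The calculus of $A_1,\dots,A_m$ is universal iff the only stable subspaces are $0$ and $V$.
\end{theorem}

A \emph{$Z^*$-algebra} \cite{CJ} is a pair $A,B$ of commutative Frobenius algebras on $V$ such that the dualizer $(\nu_A\otimes\id)(\id\otimes\delta_B)$ is an involution and the \emph{bigebra rule} holds: $\Delta_A(xy)=\Delta_A(x)\Delta_A(y)$, with products taken in $B$. In general a stable subspace need not split off, as the $W$ algebra alone shows. The bigebra rule forces it to.

\begin{theorem}\label{zstar}
Every finite dimensional $Z^*$-algebra over $\C$ is uniquely a direct sum of indecomposable ones. Its calculus is universal iff it is indecomposable, and it then has a complete set of rules of bounded size.
\end{theorem}

Both theorems are proved in Appendix \ref{pspiders}. The degenerate $ZZ$-calculi of \cite{CJ} are sums of two one-dimensional algebras. Direct sums are thus the only way the recipe can fail, in any dimension.

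\section{Future works}

We do not know whether the existence of a Lee--Yang domain is decidable for a finite set of generators. By Theorem \ref{main}, this is the only missing step in deciding approximate universality. Theorem \ref{exact} needs a parameter, and it remains to find which finite sets of generators have finitely many complete rules. One may also ask for an explicit table like that of Theorem \ref{qubits} when $d\ge3$.

\appendix
\section{Proofs}

\subsection{Two lemmas}

\begin{lemma}\label{one}
A language $L$ is universal in each of the following cases.
\begin{enumerate}
\item[(i)] $L$ is Zariski dense and contains $e\End(V)e$ for some idempotent $e$ of rank two.
\item[(ii)] $L[1,1]=\End(V)$, and some $T\in L[2,1]$ has linearly independent slices $T_u,T_v$ with $T_u$ invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii) choose any idempotent $e$ of rank two. Let $Q$ be the image of $e$, with basis $\ket0,\ket1$. We first check that:
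\begin{enumerate}
\item $L$ has maps $0\to2$, $2\to0$ and $2\to1$ that are prime after $e$ is applied on every leg;
\item some $C\in L[m+1,1]$ has $\{C_\psi:\psi\in Q^{\otimes m}\}=\End(V)$.
\end{enumerate}
In case (i) these are nonempty Zariski open conditions, for $m$ large. In case (ii), $L$ has all two-leg maps. Composing $T$ with one-wire maps gives $\bra0\otimes\id+\bra1\otimes A$ for every conjugate $A$ of the nonscalar matrix $T_u^{-1}T_v$. These conjugates and $\id$ span $\End(V)$. One of them has $eAe\notin\C e$, which gives 1. Composing a spanning family of them along the target wire gives 2.

Applying $e$ on all legs thus yields a qubit language on $Q$, with all one-wire maps and a prime three-leg state. Up to invertible maps on the legs, this state is GHZ or W \cite{DVC}. In the W case we have $\bra0\otimes\id+\bra1\otimes N$ for $N=\ket0\bra1$ and $N=\ket1\bra0$. We also have the map $\ket0\mapsto\ket{00}$, $\ket1\mapsto\ket{01}+\ket{10}$. Feeding it to the two controls gives $\bra0\otimes\id+\bra1\otimes(\ket0\bra1+\ket1\bra0)$, which is of GHZ type. So in both cases we have the $Z$ spider and all one-qubit maps, hence all states over $Q$ \cite{CD}.

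Feeding states of $Q^{\otimes mn}$ to $n$ copies of $C$ gives all of $\End(V)^{\otimes n}$. Applying these maps to $\ket0^{\otimes n}$ gives every state.
\end{proof}

\begin{lemma}\label{ratio}
Let $P$ be a set of effects on which no nonzero quadratic form vanishes. Let $f,f'$ be nonzero states with $n$ legs. Suppose that applying effects of $P$ to all legs but one always turns $f,f'$ into linearly dependent vectors. Then $f'\in\C f$.
\end{lemma}

\begin{proof}
The $2\times2$ minors of the two vectors are quadratic in each effect, so they vanish for all effects. View $f,f'$ as multilinear forms in $n$ effects. The rational function $f'/f$ is then independent of each argument, hence constant.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}\label{pa}

The next lemma is standard; compare \cite[Theorem 2.1]{Zhou}.

\begin{lemma}\label{span}
Let $x$ be a finite tuple of states over $E$ with no charge, and $H$ its group of symmetries. The diagrams with $n$ legs built from $x$ span $(E^{\otimes n})^H$.
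\end{lemma}

\begin{proof}
Suppose the orbit $O(E)x$ is not closed. The Hilbert--Mumford criterion \cite{PV} gives a nontrivial one-parameter subgroup $\lambda$ such that $\lambda(s)x$ has a limit at $s=0$. Its weight spaces form a charge. So the orbit is closed.

For $y\in(E^{\otimes n})^H$, the map $gx\mapsto gy$ is regular on the orbit, and therefore extends to a polynomial map. Averaging makes the extension equivariant. By the first fundamental theorem for $O(E)$ \cite{PV}, every equivariant polynomial map is a linear combination of diagrams. Conversely, diagrams are fixed by $H$.
\end{proof}

\begin{proposition}\label{degree}
$F$ has no hidden symmetry and no charge on $t$ replicas iff no nonzero homogeneous polynomial of degree $t$ vanishes on any $\langle F\rangle_n$.
\end{proposition}

\begin{proof}
The second condition says that the states $f^{[t]}$, for $f\in\langle F\rangle_n$, span $\mathrm{Sym}^t(V^{\otimes n})=(E^{\otimes n})^{S_t}$.

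Assume the first condition. Choose finitely many generators whose replicas span those of $F$. They have the same symmetries and charges as $F$. A diagram built from replicas is the replica of a diagram, so Lemma \ref{span} gives the second condition.

Assume the second condition, and let $v\in E$. For every $n$, the state $y_n=\sum_{\sigma\in S_t}(\sigma v)^{\otimes n}$ is a combination of replicas. A symmetry $g$ fixes all $y_n$. The multisets $\{g\sigma v\}$ and $\{\sigma v\}$ then have the same moments and are equal. Hence $E$ is the union of the finitely many subspaces $\ker(g-\sigma)$, and $g\in S_t$.

Given a charge, let $\lambda(s)$ act by $s^k$ on $E_k$. Each $\lambda(s)y_n$ is bounded as $s\to0$. For any linear form $\ell$, the numbers $\ell(\lambda(s)\sigma v)$ thus have bounded power sums, so they are bounded. Therefore no $v$ has a component of negative degree. Since $E_k$ is dual to $E_{-k}$, we get $E=E_0$, a contradiction.
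\end{proof}

This gives one direction of (a). For the other, let $L$ be the Zariski closure of $\langle F\rangle$. It satisfies no homogeneous equation of degree at most $d+6$. Let $G=L[1,1]\cap\GL(V)$, a closed subgroup containing the scalars.

Guralnick and Tiep \cite[Theorems 1.1 and 1.2]{GT} proved that a closed subgroup of $\GL(V)$ acting irreducibly on $\mathrm{Sym}^6V$ has $\mathrm{SL}(V)$ or $\mathrm{Sp}(V)$ as a normal subgroup. Suppose $G\neq\GL(V)$. Then $G$ is reducible on $\mathrm{Sym}^6V$, or $d\ge4$ and $G$ preserves a symplectic form up to scalars. A nonzero form $p$, of degree $6$ or $2$ respectively, vanishes on $G$. So $p\cdot\det$ vanishes on $L[1,1]$, a contradiction. Hence $L[1,1]=\End(V)$.

Fix independent vectors $u,v$. The product of $\det T_u$ and a $2\times2$ minor of the pair $(T_u,T_v)$ has degree $d+2$ in $T$. It is therefore nonzero for some $T\in L[2,1]$, and Lemma \ref{one}(ii) applies. \qed

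\subsection{Proof of Theorem \ref{main}(b)}\label{pb}

An approximately universal language is clearly Zariski dense and not real. It has no Lee--Yang domain $\Omega$, because the nonzero effects vanishing somewhere on $\Omega$ form a nonempty open set.

Conversely, let $L$ be Zariski dense and not real, and let $K$ be its closure in the usual topology. We show that $K$ is universal or has a Lee--Yang domain.

\step{Step 1: $L$ is dense in the real Zariski topology.}
Let $R$ be its closure in that topology and $G=R[1,1]\cap\GL(V)$. This real algebraic group has Lie algebra $\C\oplus\mathfrak h$ with $\mathfrak h\subset\mathfrak{sl}(V)$. It is Zariski dense and has finitely many components, so $\mathfrak h\ne0$. The complex spaces $\mathfrak h+i\mathfrak h$ and $\mathfrak h\cap i\mathfrak h$ are normalized by $G$, hence are ideals of $\mathfrak{sl}(V)$. So $\mathfrak h$ is $\mathfrak{sl}(V)$ or a real form of it. In the first case $R$ is universal by Lemma \ref{one}(i). We rule out the second.

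Let $u\ne0$ be a vector of $L$. Choose $T\in L[2,1]$ with $T_u$ invertible and $v\mapsto T_v$ injective. For $Y\in\mathfrak h$ and small real $s$ we have $T_{\exp(sY)u}\in G$. Thus $T_{Yu}\in(\C\oplus\mathfrak h)T_u$. As $\mathfrak h\cap i\mathfrak h=0$, the image of $\mathfrak hu$ in $V/\C u$ contains no complex line. So the orbit of $[u]$ in $\mathbb P(V)$ has real dimension at most $d-1$.

Up to conjugacy the real forms are $\mathfrak{sl}_d(\mathbb R)$, $\mathfrak{sl}_{d/2}(\mathbb H)$ and $\mathfrak{su}(p,q)$. Their only non-open orbits are $\mathbb{RP}^{d-1}$ for the first, and the null hypersurface, of dimension $2d-3$, for the last. Moreover $\mathfrak{su}(1,1)$ is conjugate to $\mathfrak{sl}_2(\mathbb R)$. So in some basis $\mathfrak h=\mathfrak{sl}_d(\mathbb R)$, and every vector of $L$ is a multiple of a real one. The same argument with maps $1\to2$ applies to effects.

For a nonzero state $f$ of $L$, apply Lemma \ref{ratio} to $f$, its conjugate $\bar f$, and the real effects of $L$. It gives $\bar f\in\C f$. Hence $L$ is real, a contradiction.

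\step{Step 2: a contraction.}
A Zariski dense subsemigroup of a connected real semisimple algebraic group contains a loxodromic element \cite[Chapter 6]{BQ}. For $\mathrm{SL}_d(\C)$ seen as a real group, this is a matrix whose eigenvalues have distinct moduli. By Step 1, after rescaling, there is an invertible $M\in L[1,1]$ with
\[M^k\longrightarrow a\,\alpha,\]
where $a$ is a vector, $\alpha$ is an effect and $\alpha(a)=1$.

On the affine space $\mathbb A=\{\alpha=1\}$, the map $M$ is invertible and affine, and its powers contract to $a$. Put $X=K_1\cap\mathbb A$. This closed set is infinite and stable under $M$, so $a$ is a non-isolated point of it. A map $T\in L[m,1]$ induces a rational map $\tau=T/\alpha T:\mathbb A^m\to\mathbb A$, which sends $X^m$ into $X$ where it is defined. Replacing $T$ by $M^kT$ replaces $\tau$ by $M^k\tau$.

\step{Step 3: $X$ contains almost a segment at small scales.}
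Choose $T\in L[2,1]$ with $\alpha T(a\otimes a)\ne0$ and with $T(a\otimes\cdot)$ and $T(\cdot\otimes a)$ invertible. For a small closed ball $D$ around $a$, the map $\tau$ is defined on $D^2$ and is an invertible projective map in each argument. Composing with a power of $M$, we may assume that $\tau(D^2)\subset D$ and that $\tau$ is $\frac14$-Lipschitz in each argument.

Iterating $x\mapsto\tau(x,x)$ from $a$ gives $z\in X$ with $\tau(z,z)=z$. Iterate the injective contraction $\tau(\cdot,z)$ from another point of $X\cap D$, and take a subsequence. This gives points $z_k=z+\varepsilon_k(v+o(1))$ of $X\cap D$, with $\varepsilon_k\to0^+$ and $|v|=1$.

Compose $\tau$ along a complete binary tree of depth $h$. At $(z,\dots,z)$, the derivative with respect to a leaf is a word $W$ of length $h$ in the two partial derivatives of $\tau$. These are invertible, so $c^{-h}\le|Wv|\le c^h$ for a constant $c$. Fix $N$. This shell is covered by $O(h)$ balls of the form $B(w,|w|/N)$, while there are $2^h$ leaves. For large $h$, therefore, $N$ leaves have $Wv$ in the same ball $B(w_N,|w_N|/N)$.

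Put $z_k$ on $j$ of these leaves and $z$ on all other leaves. For $k$ large and $0\le j\le N$, we obtain a point
\[z+\varepsilon_k(jw_N+r_j)\in X,\qquad |r_j|\le2|w_N|.\]
Take $k$ so large that $\rho_N:=\varepsilon_kN|w_N|<1/N$. Along a subsequence, $w_N/|w_N|$ tends to a unit vector $w$. As $N\to\infty$ along it, uniformly in $s\in[0,1]$,
\begin{equation}\label{seg}
X\text{ contains a point }z+\rho_N(sw+o(1)).
\end{equation}

\step{Step 4: every $K_n$ has an interior point.}
Let $m=2d-2$ and $\mathbf z=(z,\dots,z)\in\mathbb A^m$. Choose $T\in L[m+1,1]$ such that $\tau$ is defined at $(\mathbf z,a)$, the slice $T_{z^{\otimes m}}$ is invertible, and the first $m$ partial derivatives of $\tau$ at $(\mathbf z,a)$ send $w$ to a real basis of $\ker\alpha$. This is a real Zariski open condition. It is nonempty, because the values of $T$ on $z^{\otimes m}\otimes V$ and on the $m$ tensors $z\otimes\dots\otimes w\otimes\dots\otimes z\otimes a$ can be prescribed independently. So Step 1 provides $T$.

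The conditions persist at $(\mathbf z,x)$ for $x$ in a small closed ball $D'$ around $a$. Composing with a power of $M$, we may assume that for $y$ near $\mathbf z$ the maps $\tau_y=\tau(y,\cdot)$ send $D'$ into its interior and are $\frac12$-Lipschitz. Let $x_0\in X$ be the fixed point of $\tau_{\mathbf z}$. Let $B_1,\dots,B_m,A$ be the partial derivatives of $\tau$ at $(\mathbf z,x_0)$. For bounded $\xi,\eta_j$ and $y_j=z+\rho\eta_j$,
\[\tau_y^{-1}(x_0+\rho\xi)=x_0+\rho A^{-1}\Big(\xi-\sum_jB_j\eta_j\Big)+O(\rho^2).\]
The parallelotope $\Pi=\sum_j[0,1]B_jw$ has an interior, and $1-A$ is invertible. So there is a ball $\mathcal B$, with centre $\xi_0$, such that $\mathcal B-A\xi_0\subset\Pi$.

For $\xi\in\mathcal B$, write $\xi-A\xi_0=\sum s_jB_jw$ and choose $y_j\in X$ by \eqref{seg} with $s=s_j$. Then
\[\tau_y^{-1}(x_0+\rho_N\xi)=x_0+\rho_N(\xi_0+o(1)),\]
uniformly in $\xi$. Fix a large $N$ and put $I=x_0+\rho_N\mathcal B\subset D'$. Every point of $I$ is the image of a point of $I$ under some $\tau_y$, with $y\in X^m$ near $\mathbf z$. It is therefore such an image under a composite of $k$ of these maps, for any $k$. The same composite sends $x_0$ to a point of $X$ within distance $2^{-k}\operatorname{diam}D'$. Hence $I\subset X$, and $K_1$ has an interior point $u\neq0$.

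For $k=d^n$, some $T\in L[k,n]$ makes $(u_1,\dots,u_k)\mapsto T(u_1\otimes\dots\otimes u_k)$ a submersion at $(u,\dots,u)$, since this is a nonempty Zariski open condition. So $K_n$ has an interior point too.

\step{Step 5: dominant eigenvalues.}
Assume from now on that $K$ is not universal. We claim that every interior point of $K[1,1]$ has a \emph{dominant} eigenvalue, that is, a simple one of larger modulus than all others.

Otherwise, perturb the diagonal of a triangular form. We get an interior point with distinct nonzero eigenvalues, two of which differ by a root of unity factor and exceed the others in modulus. A rescaled power $S$ of it is again interior, and $S^k$ tends to an idempotent $e\in K$ of rank two with $eSe=e$. The closed semigroup $K[1,1]\cap e\End(V)e$ then contains a neighbourhood of $e$. As $\GL_2(\C)$ is connected, this semigroup is all of $e\End(V)e$. This contradicts Lemma \ref{one}(i).

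\step{Step 6: the domain.}
Let $\Omega$ be the set of vectors $ga$, where $g$ is an invertible interior point of $K[1,1]$. It is nonempty, open and contained in $K_1$.

Suppose a nonzero effect $\varphi\in K$ vanishes at such a point $ga$. Choose a matrix $Y$ with $\varphi(Ya)=1$. On a small complex disc $|s|\le r$, the effects $\varphi_s=\varphi\circ(g+sY)$ are nonzero, belong to $K$, and satisfy $\varphi_s(a)=s$. Take an interior point $T$ of $K[1,2]$ with $(\alpha\otimes\alpha)Ta=1$, and put
\[S_s=(\varphi_s\otimes\id)(M^k\otimes M^k)\,T\,M^k.\]
This is the image of $T$ under a surjective linear map sending $K[1,2]$ into $K[1,1]$. So $S_s$ is an interior point. By Step 5, its dominant eigenvalue $\lambda(s)$ is continuous and nonzero on the disc. But $S_s\to s\,a\alpha$ uniformly as $k\to\infty$. For large $k$ we thus have $|\lambda(s)-s|<r$ on $|s|=r$, and $\lambda$ winds once around $0$. This is impossible.

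So no nonzero effect of $K$ vanishes at a point of $\Omega$. Let $f\in K[n,0]$ be nonzero. Since $K_1$ spans $V$, we can plug vectors of $K$ into the last $n-1$ legs and leave a nonzero effect. Hence, for every $u_1\in\Omega$, the map $f(u_1\otimes\cdot)$ is a nonzero element of $K[n-1,0]$. By induction, $\Omega$ is a Lee--Yang domain for $K$, and so for $L$. \qed

\subsection{Proofs of Theorem \ref{exact} and Corollary \ref{decide}}\label{pexact}

\step{Universality.}
The argument is of the kind used for unitary gates in \cite{BB}. Let $L=\langle F\rangle$, fix $n\geq1$, and let $\mathcal S$ be the semigroup of invertible elements of $L[n,n]$. Bend the curve $\gamma$ into states. By density there is $T\in L$ such that $\Gamma(s)=T_{\gamma(s)}\in L[n,n]$ has $\Gamma(0)$ invertible and $Y=\Gamma'(0)\Gamma(0)^{-1}$ nonscalar. For $g_j\in\mathcal S$, consider
\[(c,s_1,\dots,s_k)\longmapsto c\,g_1\Gamma(s_1)\cdots g_k\Gamma(s_k),\qquad c\in\C^*.\]
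Its logarithmic derivative in $s_j$ at $s=0$ is $h_jYh_j^{-1}$, where $h_j=g_1\Gamma(0)\cdots\Gamma(0)g_j$. The $h_j$ can be chosen successively in dense sets. The conjugates of $Y$ and the complex scalars span all matrices, over $\C$ and also over $\mathbb R$. So we can make the map a submersion at $s=0$.

Its image then contains a nonempty open cone $U\subset\mathcal S$. In the complex case $U$ can be taken Zariski open, by Chevalley's theorem. For any invertible $g$, the open set $U^{-1}g$ meets $\mathcal S$, so $g\in\mathcal S$. As $L_n$ has a nonzero element, $L$ is universal.

The elements of $U$ have diagrams of bounded size. The open cones $U\psi$, for $\psi\neq0$, cover projective space, so finitely many of them do. Hence \emph{all maps with a given number of legs have $F$-diagrams of bounded size}.

\step{Completeness.}
The qubit $ZW$-calculus \cite{HNW} is complete with rules of bounded size, and every matrix has a normal form whose size is bounded in terms of its number of legs. Choose $k$ with $2^k\ge d$. Choose injections $\iota:\C^2\to V$ and $j:V\to(\C^2)^{\otimes k}$, with left inverses $\pi$ and $q$. Add to $F$ the auxiliary boxes
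\[p=\iota\pi,\qquad \mathrm{enc}=\iota^{\otimes k}j,\qquad \mathrm{dec}=q\,\pi^{\otimes k},\qquad \hat h=\iota^{\otimes m}h\,\pi^{\otimes n},\]
where $h:n\to m$ ranges over the $ZW$ generators. For a $ZW$-diagram $D$, let $\hat D$ be obtained by replacing each $h$ by $\hat h$ and putting $p$ on every wire. With the rule $pp=p$ and the hatted $ZW$ rules, every $ZW$ derivation lifts to hatted diagrams.

For each $f:n\to m$ in $F\cup\{\id\}$, let $D_f$ be the normal form of $j^{\otimes m}fq^{\otimes n}$. The equations
\[f=\mathrm{dec}^{\otimes m}\,\hat D_f\,\mathrm{enc}^{\otimes n},\qquad \mathrm{enc}\circ\mathrm{dec}=\hat D_{\id}\]
are true and have bounded size. Take an $F$-diagram with value $g$. Apply the first equation to its boxes and to its input-to-output wires, then the second to its inner wires. The result is $\mathrm{dec}^{\otimes m}\hat D\,\mathrm{enc}^{\otimes n}$, where $D$ has value $j^{\otimes m}gq^{\otimes n}$. Two $F$-diagrams with the same value are thus connected by rules of bounded size. Finally, replace each auxiliary box throughout by an $F$-diagram of bounded size with the same value. \qed

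\begin{proof}[Proof of Corollary \ref{decide}]
Let $t=d+6$. The replicas of a polynomial family span the same space as the coefficients of its replica, and these are computable in polynomial time. A hidden symmetry is an orthogonal matrix of fixed size, outside $S_t$, that fixes these coefficients.

A charge is given by a basis $(b_i)$ of $E$ and integer degrees $w_i$, not all zero, subject to two conditions. If $b_i,b_j$ pair nontrivially, then $w_i+w_j=0$. If $b_{i_1}\otimes\dots\otimes b_{i_n}$ pairs nontrivially with a coefficient, then $\sum w_{i_l}\le0$. Real degrees may be allowed, since a homogeneous rational linear system with a nonzero real solution has a nonzero integer one.

Both questions are existential sentences over the reals, of polynomial size and with a fixed number of variables. They are decidable in polynomial time \cite{Ren}. This decides Zariski density.

If every family stays on one line, the language is countable up to scalars and is not universal. Otherwise $F$ has a complex parameter and Theorem \ref{exact} applies. For the last claim, the promise excludes a Lee--Yang domain. Reality is an existential sentence of the same kind: in some basis, each generator is proportional to its conjugate.
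\end{proof}

\subsection{Proof of Theorem \ref{qubits}}\label{pqubits}

Each class is proper, Zariski closed, and stable under products and permutations of legs. If it contains $\delta$, it is also stable under contraction by $\nu$. This is clear for Even and Bell. For $\mathrm{Mod}_p$ and GHZ, the matrices $\delta$ and $\nu$ are \emph{monomial} (diagonal or antidiagonal) of the same shape. For Heavy, $\nu(11)=0$, so a contraction removes weight at most one. For W, $\nu(00)=0$, so it removes weight at least one. For Stab, $\delta$ is a multiple of a Clifford matrix, and so is $\nu$. This proves one direction.

Conversely, let $L$ be a Zariski closed language contained in no class, in any basis. We show that it is universal.

\step{Step 1: $L_1$ spans $V$.}
Up to positive scaling there are two candidate charges on $V$, given by the two isotropic lines. As $L$ is not Heavy, some finite subset of $L$ has no charge. By Noetherianity we can enlarge it to a finite set with the same symmetries as $L$.

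The symmetry $-1$ would put $L$ in Even. Any other nontrivial element of $O(V)$ has distinct eigenvalues $a,b$. If it is a symmetry, then in an eigenbasis $a^n(b/a)^{|x|}=1$ on every support, and $L$ lies in some $\mathrm{Mod}_p$. So the symmetry group is trivial, and Lemma \ref{span} gives the claim. In particular the prime factors of a state of $L$ belong to $L$.

\step{Step 2: making a spider.}
Call a three-leg state \emph{regular} if, on each leg, some effect of $L$ leaves an invertible matrix. A regular state of $L$ gives a Frobenius algebra in $L$, by Kaplansky's trick (compare \cite{CK}). Bend it into $\mu_0:2\to1$. Take $u,v\in L_1$ with $g=\mu_0(\cdot\otimes v)$ and $h=\mu_0(u\otimes\cdot)$ invertible. Then $\mu=\mu_0(g^{-1}\otimes h^{-1})\in L$ has the unit $\mu_0(u\otimes v)$. Also $\epsilon\mu$ is nondegenerate for some effect $\epsilon\in L$, and its inverse $\delta'$ is in $L$. There are two unital algebras of dimension two.
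\begin{itemize}
\item \emph{Type $Z$}: $\ket0,\ket1$ are orthogonal idempotents. Write $\epsilon=(c_0,c_1)$. Multiplication by $\mu\delta'$ is $\mathrm{diag}(c_0^{-1},c_1^{-1})$, which lets us replace $\epsilon$ by $(1,1)$. So $L$ contains all phase-free $Z$ spiders.
\item \emph{Type $W$}: $\ket0$ is the unit and $\ket1$ has square zero. A vector $\ket0+c\ket1$ with $c\ne0$ has powers on infinitely many lines. So either $L_1=V$, or $L_1=\C\ket0\cup\C\ket1$. In the latter case the nonzero effect $\epsilon\mu(\ket1\otimes\cdot)\in L$ kills $\ket1$.
\end{itemize}

\step{Step 3: if $L$ contains the $Z$ spiders, some $L_n$ has infinitely many lines.}
We follow the pattern of \cite{CLX}. Suppose not. As a set of functions, $L$ is closed under pointwise products, summation, and adding or identifying variables. Adjoin $\ket0$ and $\ket1$. The resulting states are the functions $f(x,0,1)$ with $f\in L$, so there are still finitely many lines in each arity. We show that this larger language lies in GHZ or Stab, a contradiction.

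The powers of a function $f$ lie on finitely many lines, so the ratios of its nonzero values are roots of unity. The indicator of its support and its inverse on the support are therefore available, and
\begin{equation}\label{flat}
\text{all nonzero values of an available function have the same modulus.}
\end{equation}
Supports are affine over $\mathbb F_2$, by induction on arity. Indeed, let $S_0,S_1$ be the two sections of a support along the last variable, and assume both are nonempty. Sum the indicator over that variable. By \eqref{flat}, $S_0$ and $S_1$ are equal or disjoint. If they are disjoint, their union is affine by induction, so they are complementary hyperplanes in it. In both cases the support is affine.

Summing out the dependent variables leaves a nowhere zero function $f$ of the free ones. For two variables, define the \emph{cross ratio} $\kappa=f_{00}f_{11}/(f_{01}f_{10})$. Fixing the other variables and dividing by restrictions gives $\kappa^{xy}$. Its sum over $y$ is $(2,1+\kappa)$, so $\kappa=\pm1$. If $\kappa$ depended on a third variable, we would get $(-1)^{xyz}$ in the same way. Its sum $(4,2)$ contradicts \eqref{flat}. So, up to a scalar, $f$ is a product of factors $(-1)^{x_ax_b}$ and $\zeta^{x_a}$, with $(1,\zeta)$ available.

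If the language is not in GHZ, it therefore contains $(-1)^{xy}$ or the indicator of $x\oplus y\oplus z=c$. Let $(1,\zeta)$ be available, with $\zeta\ne0$. In the first case we obtain $(1+\zeta,1-\zeta)$. In the second we obtain $\zeta^{x\oplus y\oplus c}$, whose cross ratio is $\zeta^{\pm2}$. Both force $\zeta^4=1$. So the language lies in Stab.

\step{Step 4: $L_1$ has at least three lines.}
Suppose it has two. Use the basis dual to two independent effects of $L$, so that variables can be fixed. The vectors of $L$ are the multiples of the two rows of $\delta$. In particular, the restriction of any state to an edge of the cube is a multiple of a row.

\emph{Case 1: $\delta$ is monomial.} No vector has full support. Given a prime $p$, take a state with two support strings of different weights modulo $p$, at minimal distance. Fix the variables where they agree. By minimality the support becomes exactly $\{x,\bar x\}$, with $|x|\not\equiv|\bar x|\pmod p$.

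If $\delta$ is diagonal, take $p=2$. The number of legs is odd, and contracting pairs with equal values leaves a vector of full support. If $\delta$ is antidiagonal, contracting pairs with opposite values leaves support $\{0^k,1^k\}$ with $p\nmid k$. Contracting two such states shows that the possible $k$ are closed under positive differences. Their gcd is $1$, so $k=1$ occurs. Both outcomes are contradictions.

\emph{Case 2: $\delta$ has exactly one zero entry.} Reorder and rescale the basis so that $\delta=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. Every state is a multiple of a monotone Boolean function, and contraction is $f_{01}+f_{10}-f_{00}$. Write a nonzero state as the conjunction of its minimal positive clauses.

A clause with three or more variables restricts to $a\vee b\vee c$. Contracting $a,b$ gives the forbidden vector $(2,1)$. Clauses $a\vee b$ and $a\vee c$ without $b\vee c$ restrict to $(a\vee b)\wedge(a\vee c)$, which gives the forbidden vector $(1,2)$. So the two-variable clauses form disjoint cliques, each saying that at most one variable is zero. After exchanging $0$ and $1$, $L$ lies in W.

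\emph{Case 3: $\delta$ has no zero entry.} Rescale so that $\delta=\left(\begin{smallmatrix}1&1\\1&q\end{smallmatrix}\right)$. Raising a variable multiplies a value by $1$ or $q$. Hence nonzero states vanish nowhere, each $L_n$ has finitely many lines, and no nonzero effect of $L$ kills a nonzero vector of $L$.

Suppose a cross ratio $\kappa_{ab}$ depends on a variable $c$, and fix the other variables accordingly. The quotient $\kappa_{ab}(c{=}1)/\kappa_{ab}(c{=}0)\neq1$ is symmetric in $a,b,c$, so this three-leg state is regular. Step 2 gives type $Z$, contradicting Step 3.

So every state is a product of unary factors and factors $\kappa_{ab}^{x_ax_b}$. If $q=-1$, all these factors are signs and $L$ lies in Stab. Let $q\ne-1$. If $\kappa_{ab},\kappa_{ac}\ne1$, then four numbers $r,r\kappa_{ab},r\kappa_{ac},r\kappa_{ab}\kappa_{ac}$ lie in $\{1,q\}$, which is impossible. So $L$ lies in Bell.

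\step{Step 5: $L$ has a regular state.}
We use a fact from \cite{PR}: \emph{for a prime state $f$ and two legs $a,b$, generic effects on the other legs leave an invertible matrix.} To see it, note that $f$ is irreducible as a multilinear polynomial. If the fact failed, we would have
\[f(\varphi_a,\varphi_b,y)\,f(\varphi'_a,\varphi'_b,y)=f(\varphi_a,\varphi'_b,y)\,f(\varphi'_a,\varphi_b,y).\]
The first factor would divide a factor on the right. But each of these misses $\varphi_a$ or $\varphi_b$.

Fix a set $P$ of three pairwise independent effects of $L$. The determinant is quadratic in each effect, so the effects in the fact can be taken from $P$. In particular, prime three-leg states are regular.

Suppose $L$ has none. As $L$ is not in Bell, it has a prime state $f$ with $n\ge4$ legs. Some $y\in P^{n-2}$ leaves an invertible matrix $A$ on the first two legs. Let $Y$ be the set of $y\in P^{n-2}$ that leave a nonzero multiple of $A$. Removing one effect from $y\in Y$ leaves a non-prime three-leg state, necessarily $A\otimes v$. At most one effect of $P$ kills $v$. So each coordinate of each $y\in Y$ can be changed without leaving $Y$. By induction on the number of coordinates, a multilinear map vanishing on a nonempty set with this property is zero. Applying this to $f$ modulo $\C A$ gives $f=A\otimes f'$, a contradiction.

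\step{Step 6: $L_1=V$.}
Otherwise $L_1$ has finitely many lines, at least three, and Steps 2 and 5 give type $Z$. Applying effects of $P$ to all legs but one sends an irreducible component of $L_n$ into a single line. By Lemma \ref{ratio}, every nonzero component is a line. This contradicts Step 3.

\step{Step 7: conclusion.}
Now $L$ contains all effects, and a Frobenius algebra with all its phases. Let $G=L[1,1]\cap\GL(V)$. By Lemma \ref{one}(ii), it suffices to show that $G=\GL(V)$.

In type $Z$, suppose that every element of $G$ is monomial. Then so is every invertible two-leg state. By the fact of Step 5, the matrices left on two given legs of a prime state are all diagonal or all antidiagonal. So $L$ lies in GHZ. Hence $G$ has a non-monomial element. It also contains the diagonal torus and is closed under transposition. Its Lie algebra thus contains one root vector and then both, so $G=\GL(V)$.

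In type $W$, $L$ contains $\ket{01}+\ket{10}$, the inverse of $\bra1\mu$. If $G$ fixes the line $\C\ket1$, every invertible two-leg state vanishes at $00$. By the same fact, no support string of a prime state has two zeros, so $L$ lies in W after exchanging $0$ and $1$. Hence $G$ moves this line. The unipotent phases and a conjugate of them then generate $\mathrm{SL}(V)$. \qed

\subsection{Proofs of Theorems \ref{spiders} and \ref{zstar}}\label{pspiders}

In a commutative Frobenius algebra every ideal $U$ is a subcoalgebra. Indeed $\Delta(u)=(u\otimes1)\Delta(1)$ lies in $U\otimes V$ and is symmetric.

\begin{proof}[Proof of Theorem \ref{spiders}]
Let $U\ne0,V$ be stable. The space of effects $\Phi=\nu_i(U,\cdot)$ does not depend on $i$. Say that a state \emph{propagates} if applying an effect of $\Phi$ to any leg leaves an element of $U\otimes\dots\otimes U$. Spiders with phases propagate. Joining two propagating states by one $\nu_i$ preserves the property, and so does joining two legs of one state. So every connected diagram propagates. Each two-leg state of the calculus thus has rank at most one or lies in a fixed proper subspace. The calculus is not universal.

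Conversely, suppose that only $0$ and $V$ are stable. Let $G$ be the group of invertible one-wire maps in the Zariski closure. It contains the phases and the dualizers $(\nu_i\otimes\id)(\id\otimes\delta_j)$. Its invariant subspaces are therefore stable, and $G$ is irreducible. By Clifford's theorem, $V$ is semisimple under the identity component $G^0$, which contains all phases. A projection commuting with $G^0$ is a multiplication operator in each $A_i$, hence self-adjoint for each $\nu_i$. Its image is stable. So $G^0$ is irreducible.

The Lie algebra $\mathfrak g$ of $G$ contains all multiplication operators of $A_1$. Multiplication by a generator of a minimal ideal has rank one. By Cartan's theorem \cite{GQS}, an irreducible complex Lie algebra of matrices with an element of rank one is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$, possibly with the scalars added.

Suppose $\mathfrak g=\C\oplus\mathfrak{sp}(V)$ with $d>2$. Then $A_1=\C\oplus A^-$, where $A^-$ is skew for the symplectic form. A product of two commuting skew operators is self-adjoint, so $xy$ is a scalar for $x,y\in A^-$. Taking $z\in A^-$ independent of $x\neq0$ in $(xy)z=x(yz)$ gives $xy=0$. A nonzero $x\in A^-$ with $\epsilon_1(x)=0$ is then orthogonal to all of $A_1$, a contradiction.

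Hence $G=\GL(V)$. Lemma \ref{one}(ii), applied to $\mu_1$, gives Zariski density. The phases provide a complex parameter, so Theorem \ref{exact} gives universality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zstar}]
Write $\Delta,\epsilon$ for the comonoid of $A$, and $xy$ for the product of $B$. Decompose $A$ into local factors $V_g$. Each has a unique minimal ideal, which is a line and a subcoalgebra. We index the factor by the generator $g$ of this line with $\Delta g=g\otimes g$ and $\epsilon(g)=1$. An ideal of $A$ is the sum of its intersections with the $V_g$, and it contains $g$ whenever that intersection is nonzero.

We claim that
\begin{equation}\label{zero}
gh=0\quad\Longrightarrow\quad V_gV_h=0.
\end{equation}
Let $\chi(x\otimes y)=\epsilon(xy)$ on the coalgebra $V_g\otimes V_h$. By the bigebra rule, $\chi$ is idempotent for convolution. The convolution algebra is the tensor product of the local algebras $V_g$ and $V_h$, so it is local. Thus $\chi$ is $0$ or $\epsilon\otimes\epsilon$, and $gh=0$ forces $\chi=0$. In Sweedler's notation,
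\[xy=(\epsilon\otimes\id)\Delta(xy)=\sum\chi(x_{(1)}\otimes y_{(1)})\,x_{(2)}y_{(2)}=0,\]
which proves \eqref{zero}.

Let $U$ be stable. Then $U^\perp$ is also an ideal of both algebras, and $UU^\perp=0$ in $B$. Suppose $U^\perp\cap V_h\neq0$, so that $h\in U^\perp$. By \eqref{zero}, $V_h$ annihilates every $V_g$ that meets $U$ nontrivially. Hence $V_h\subset U^\perp$. So $U^\perp$ is a sum of local factors of $A$, and $U$ is the sum of the others.

Thus $V=U\oplus U^\perp$ splits both Frobenius algebras. The bigebra rule and the involutivity of the dualizer restrict to the summands. Conversely, direct summands are stable. The projections onto stable subspaces are multiplications by idempotents of $A$, so they commute. The minimal nonzero stable subspaces therefore give the unique decomposition into indecomposables. Theorems \ref{spiders} and \ref{exact} finish the proof for $d\geq2$. In dimension one every map is a scalar and the statement is immediate.
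\end{proof}

\end{document}
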